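\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\RR{\mathbb R}\def\FF{\mathbb F}
\def\TT{\mathbb T}\def\MM{\mathbb M}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cG{\mathcal G}
\def\cO{\mathcal O}\def\cU{\mathcal U}\def\fm{\mathfrak m}\def\bP{\mathbf P}
\def\NP{\mathrm{NP}}\def\GNP{\mathrm{GNP}}\def\IHP{\mathrm{IHP}}

\begin{document}

\title[A parity correction for the generic Newton polygon]{A parity correction to the generic Newton polygon for exponential sums with triangular base}
\author{Claude}
\date{Autonomous unpublished manuscript}

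\begin{abstract}
Let $\Delta$ be a lattice triangle with a vertex at the origin. Ren conjectured that the generic Newton polygon of the Artin--Schreier--Witt towers with base $\Delta$ meets his improved Hodge polygon at every integral weight. He proved this for isosceles right triangles of side $d$ when the residue of $p$ modulo $d$ is small.

We show that the conjecture is false in general. When the edge opposite the origin is primitive and $p$ is large, we determine the generic Newton polygon at all integral weights, for all finite characters. It is obtained from Ren's bound by rounding a combinatorial defect up to an even integer. For an arbitrary triangle and large $p$, we show that the heights at integral weights depend on a single integer, which we bound on both sides. For isosceles right triangles we prove the conjecture for all $p>2d+1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
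\tableofcontents

\section{Introduction}

We first recall the $L$-functions to be studied. Let $p$ be a prime and let $\Delta$ be a lattice triangle with vertices $O=(0,0)$, $\bP_1$, $\bP_2$. Let $f=\sum_{U\in\Delta\cap\ZZ^2}a_Ux^U$ have coefficients in $\FF_q$, $q=p^n$, with $a_{\bP_1}a_{\bP_2}\ne0$. Hats denote Teichm\"uller lifts. For a character $\chi:\ZZ_p\to\mathbb C_p^\times$ of order $p^m>1$, put
\begin{gather}
L_f^*(\chi,s):=\exp\Big(\sum_{k\ge1}\frac{s^k}{k}\sum_{x\in(\FF_{q^k}^\times)^2}\chi\big(\mathrm{Tr}_{\QQ_{q^k}/\QQ_p}\hat f(\hat x)\big)\Big),\notag\\
C_f^*(\chi,s):=\prod_{j\ge0}L_f^*(\chi,q^js)^{-(j+1)}=\sum_{\ell\ge0}u_\ell s^\ell.\label{CL}
\end{gather}
Normalize the valuation by $v(\chi(1)-1)=1$. Let $\NP(f,\chi)$ be the lower convex hull of the points $(\ell,v(u_\ell)/n)$. The \emph{generic Newton polygon} $\GNP(\Delta)$ is the infimum of these polygons over all $q$, $f$ and $\chi$.

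In one variable, Davis, Wan and Xiao \cite{DWX} found infinitely many vertices of the analogous polygon which do not depend on $\chi$. These vertices lie on the Hodge polygon. In two variables the Hodge polygon is usually too low. Ren \cite{R1} replaced it by an \emph{improved Hodge polygon} $\IHP(\Delta)$ and conjectured that the new bound is attained. In this paper we show that the functional equation can prevent this, and that for triangles with a primitive outer edge it is the only obstruction at large primes.

\begin{notation}
Put $V:=|\det(\bP_1,\bP_2)|$. Let $g$ be the lattice length of the \emph{outer edge} $\bP_1\bP_2$, and put $D:=V/g$. As in \cite[\S3]{R1}, we assume throughout that
\begin{equation}\label{hyp}
p\nmid V\quad\text{and}\quad p>2D+1.
\end{equation}
The \emph{weight} $w$ is the linear form with $w(\bP_1)=w(\bP_2)=1$, so $w(\ZZ^2)=\frac1D\ZZ$. Let $\MM$ be the set of lattice points in the cone over $\Delta$. Let $\TT_k$ (resp.\ $\TT_k'$) consist of the points of $\MM$ of weight $<k$ (resp.\ $\le k$). Put
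\[
x_k:=\#\TT_k,\qquad x_k':=\#\TT_k'=x_k+kg+1,\qquad
H_k:=\sum_{P\in\TT_k}\big(\lfloor pw(P)\rfloor-\lfloor w(P)\rfloor\big).
\]
For an integer $e$, let $\Sigma_k(e)$ be the segment of slope $(p-1)k$ over $[x_k,x_k']$ which starts at $(x_k,H_k+ke)$.
\end{notation}

\begin{definition}
The \emph{defect} of $\Delta$ is
\begin{equation}\label{defect}
\delta=\delta(\Delta):=\max_{0\le t<1}\Big(\#\{P\in\TT_1\mid w(P)\le t\}-\#\{P\in\TT_1\mid \{pw(P)\}\le t\}\Big),
\end{equation}
where $\{\cdot\}$ is the fractional part. It is a non-negative integer and depends only on $\Delta$ and $p\bmod D$. We put $\delta^+:=2\lceil\delta/2\rceil$.
\end{definition}

\begin{definition}
A point (resp.\ a segment) is a \emph{generic vertex} (resp.\ a \emph{generic side}) if no $\NP(f,\chi)$ passes below it, and it is a vertex (resp.\ a side) of $\NP(f,\chi)$ for all $\chi$ and all $f$ in a dense Zariski open set. It then lies on $\GNP(\Delta)$. In the theorems below the open set does not depend on $k$.
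\end{definition}

The polygon $\IHP(\Delta)$ contains all the segments $\Sigma_k(\delta)$; see Lemma~\ref{Hk}. Thus \cite[Conjecture~4.1]{R1} predicts that $\NP(f,\chi)$ contains them for generic $f$. The main theorem of that paper \cite[Theorem~1.5]{R1} confirms this for the triangle $(0,0),(d,0),(0,d)$ when $d\ge24(2p_0^2+p_0)$, where $p_0$ is the residue of $p$ modulo $d$. We prove the following three theorems.

\begin{theorem}\label{primitive}
Suppose that $g=1$.
\begin{enumerate}
\item If $p>D^{8D^2}$, then $\Sigma_k(\delta^+)$ is a generic side for every $k\ge1$. Hence, for such $p$, Ren's conjecture holds if and only if $\delta$ is even.
\item For any $p$ satisfying \eqref{hyp}, if $\delta$ is odd, then $\GNP(\Delta)$ lies strictly above $\IHP(\Delta)$ at $x_1$.
\end{enumerate}
\end{theorem}

\begin{example}\label{counter}
Let $D$ be odd, let $\Delta$ have vertices $(0,0),(0,1),(D,D-1)$, and let $2p\equiv-1\pmod D$. Then $g=1$, and $\TT_1$ consists of the points $(i,i)$ with $0\le i<D/2$. For $i\geq1$ they have $w=2i/D$ and $\{pw\}=1-i/D$, so $\delta=\lfloor D/4\rfloor$. Therefore both \cite[Conjecture~4.1]{R1} and the equality $\GNP(\Delta)=\IHP(\Delta)$ conjectured in \cite{R1} fail when $D\equiv5,7\pmod 8$. The first case, $D=5$ and $p=17$, is checked by hand in Example~\ref{hand}.
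\end{example}

The lattice points on the outer edge, joined to $O$, cut any $\Delta$ into $g$ triangles $\Delta_1,\dots,\Delta_g$ with primitive outer edges. We call them the \emph{sectors} of $\Delta$.

\begin{theorem}\label{general}
Let $\Delta$ be arbitrary and let $p>\max(D^{8D^2},2DV)$. There is an integer $\varepsilon$ with
\[
\delta(\Delta)\le\varepsilon\le\sum_{i=1}^g\delta^+(\Delta_i)
\]
such that $(x_k,H_k+k\varepsilon)$ is a generic vertex for every $k\ge1$. If all sectors have defect $0$, then every $\Sigma_k(0)$ is a generic side and Ren's conjecture holds. This applies to every triangle when $p\equiv\pm1\pmod D$.
\end{theorem}

\begin{theorem}\label{isosceles}
Let $\Delta$ have vertices $(0,0),(d,0),(0,d)$, and let $p>2d+1$ be any prime. Then $\Sigma_k(0)$ is a generic side for every $k\ge1$, and Ren's conjecture holds.
\end{theorem}

For non-degenerate $f$, the function $L_f^*(\chi,s)^{-1}$ is a polynomial \cite{LWei}. By \eqref{CL}, its Newton polygon lies on or above $\NP(f,\chi)$, and the two have the same $q$-adic slopes less than $1$. So our statements also hold for the infimum of the polygons of these polynomials, which is the convention of \cite{R1}. Moreover, a generic side with $k<p^{m-1}$ shows that for generic $f$ the polynomial has exactly $x_k$ $q$-adic slopes less than $k/p^{m-1}$, and exactly $kg+1$ equal to $k/p^{m-1}$.

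We do not determine $\varepsilon$ for every triangle with $g\ge2$. We do not know whether \eqref{hyp} suffices in Theorem~\ref{primitive}(1), and we do not compute the polygon between the segments $\Sigma_k$.

The proofs are arranged as follows. Sections~2 and 3 reduce the problem to the order of vanishing of one determinant. Unlike \cite[Theorem~3.1]{R1}, this reduction does not assume that $\IHP(\Delta)$ is attained. Section~4 gives the parity obstruction. The main work is the matching upper bound. For this we specialize $f$ to a trinomial, which leads to a matrix of hypergeometric series over $\RR$. Section~5 bounds its elementary divisors by two positivity arguments. Sections~6 and 7 complete the proofs.

Ordinary exponential sums were studied by Wan \cite{W1,W2} and, for all $\chi$, by Liu and Wan \cite{LWan}. Beyond the ordinary case, Zhu \cite{Z3} treated rectangles and Ren \cite{R2} treated parallelotopes. For general polytopes and characters of order $p$, Zhu \cite{Z2} and Ren \cite{R3} study the limit $p\to\infty$. In our normalization, \cite{R3} gives the height at $x_1$ up to an error $O_\Delta(1)$. That paper also passes to a determinant in characteristic zero, and shows that it is non-zero by means of an auxiliary prime. We need the exact order of vanishing of such a determinant. Wei \cite{Wei} computed the polygon of a family of trinomials with the origin in the interior of the triangle, assuming that certain determinants do not vanish.

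\section{Dwork trace formula}

The constant term of $f$ only multiplies $s$ by a root of unity, so we take $a_O=0$. Let $E$ be the Artin--Hasse exponential. Its coefficient in degree $i<p$ is $1/i!$. Write
\[
\prod_{U\in\Delta\cap\ZZ^2,\ U\neq O}E(\varpi a_Ux^U)=\sum_{U}e_Ux^U,\qquad e_U\in\ZZ_p[\underline a,\varpi].
\]
Then $e_U=0$ for $U\notin\MM$, and only powers $\varpi^i$ with $i\ge w(U)$ occur in $e_U$. Put
\[
\cA_{Q,P}:=\varpi^{-w(pQ-P)}e_{pQ-P}\qquad(P,Q\in\MM).
\]
We write $\cA(S,S')$ for the submatrix with rows $S$ and columns $S'$. We abbreviate $\cA_k:=\cA(\TT_k,\TT_k)$ and $w(S):=\sum_{P\in S}w(P)$.

Given $f$ and $\chi$, we specialize $a_U$ to $\hat a_U$ and $\varpi$ to the solution of $E(\varpi)=\chi(1)$. Then $v(\varpi)=1$ and $v(p)\ge p-1$. The entries of $\cA$ lie in the discrete valuation ring $\cO:=W(\overline\FF_p)[\varpi^{1/D}]$, whose maximal ideal we denote by $\fm$. Let $\sigma$ raise each $\hat a_U$ to the $p$-th power. By the trace formula \cite[\S4]{LWan}, $C_f^*(\chi,s)=\det(1-sN^{\sigma^{n-1}}\cdots N^\sigma N)$ with $N=(e_{pQ-P})$. The Cauchy--Binet formula gives
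\begin{equation}\label{trace}
(-1)^\ell u_\ell=\sum_{S_0,\dots,S_{n-1}}\ \prod_{j=0}^{n-1}\varpi^{(p-1)w(S_j)}\det\cA^{\sigma^j}(S_{j+1},S_j),
\end{equation}
where the $S_j$ run over the $\ell$-element subsets of $\MM$, and $S_n=S_0$.

\begin{notation}
Write $P=P_{(1)}\bP_1+P_{(2)}\bP_2$. Let $\square$ be the set of lattice points with $0\le P_{(1)},P_{(2)}<1$. It represents $\ZZ^2/(\ZZ\bP_1+\ZZ\bP_2)$, and we denote by $\langle P\rangle\in\square$ the representative of $P$. The map $P\mapsto\langle pP\rangle$ permutes $\square$. Put
\[
c:=\frac{p-1}{D}>2,\qquad \eta_0:=\sum_{P\in\TT_1}\big(w(P)-\{pw(P)\}\big).
\]
\end{notation}

\begin{lemma}\label{Hk}
We have $H_k=(p-1)w(\TT_k)+k\eta_0$, and $\IHP(\Delta)$ contains $\Sigma_k(\delta)$.
\end{lemma}

\begin{proof}
The set $\TT_k$ is a disjoint union of $k$ translates of $\TT_1$ and $k(k-1)/2$ translates of $\square$, by vectors in $\ZZ\bP_1+\ZZ\bP_2$. On $\square$ the functions $\{w\}$ and $\{pw\}$ have the same multiset of values. This gives the formula for $H_k$.

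By \cite[\S3]{R1}, $\IHP(\Delta)$ has slope $(p-1)k$ on $[x_k,x_k']$, and its height at $x_k$ is the minimum of $\sum_{P\in\TT_k}\lceil w(p\tau(P)-P)\rceil$ over the permutations $\tau$ of $\TT_k$. This sum is $H_k$ plus the number of $P$ with $\{pw(\tau(P))\}>\{w(P)\}$. By the deficiency form of Hall's theorem, the least such number is
\[
\max_t\Big(\#\{P\in\TT_k\mid\{w(P)\}\le t\}-\#\{P\in\TT_k\mid\{pw(P)\}\le t\}\Big)=k\delta.\qedhere
\]
\end{proof}

Fix $t$ attaining the maximum in \eqref{defect}, with $t=0$ if $\delta=0$. For real $z$, let $y(z)$ be the representative of $z$ modulo $1$ in $(t-1,t]$. The exponents of $\varpi$ in $\cA_{Q,P}$ are non-negative and congruent modulo $1$ to $y(w(P))-y(pw(Q))$, which is less than $1$. Hence
\begin{equation}\label{potential}
\cA_{Q,P}=\varpi^{y(w(P))-y(pw(Q))}\,\cC_{Q,P}\qquad\text{with }\cC_{Q,P}\in\ZZ_p[\underline a,\varpi].
\end{equation}
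The sum of $y(w(P))-y(pw(P))$ over $\TT_1$, or over $\TT_1'$, equals $\eta_0+\delta$.

\begin{definition}
Put
\begin{align*}
\Theta&:=\varpi^{-H_1}\det(e_{pQ-P})_{Q,P\in\TT_1}=\varpi^{-\eta_0}\det\cA_1=\varpi^\delta\det\cC(\TT_1,\TT_1),\\
\Theta'&:=\varpi^{-H_1-(p-1)(g+1)}\det(e_{pQ-P})_{Q,P\in\TT_1'}=\varpi^\delta\det\cC(\TT_1',\TT_1').
\end{align*}
Let $\varepsilon$ and $\varepsilon'$ be the $\varpi$-adic orders of their images in $\FF_p[\underline a,\varpi]$. Both are at least $\delta$.
\end{definition}

\section{From the first vertex to all vertices}

This section is devoted to the following result.

\begin{theorem}\label{propagate}
\begin{enumerate}
\item If $2(1+\varepsilon-\delta)\le c$, then $(x_k,H_k+k\varepsilon)$ is a generic vertex for all $k\ge1$.
\item If $g=1$ and $\varepsilon\le\delta+1$, or if $\varepsilon=\varepsilon'=0$, then $\Sigma_k(\varepsilon)$ is a generic side for all $k\ge1$.
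\end{enumerate}
\end{theorem}

We use a truncated form of Dwork's commutation relation. We work over $\overline\cO:=\cO/\varpi^c$, in which $p=0$. Let $\theta_i$ be the derivation with $\theta_ix^P=P_{(i)}x^P$. Put $\tilde a_U:=\varpi^{1-w(U)}\hat a_U$ and $\widetilde E:=\prod_UE(\tilde a_Ux^U)$. Then $\cA$ is the matrix of $\Psi:=\psi_p\circ\widetilde E$, where $\psi_p(\sum b_Px^P)=\sum b_{pP}x^P$. Define
\[
\nabla_i:=\theta_i+\sum_UU_{(i)}\tilde a_Ux^U,\qquad
\varphi_i:=-\sum_{l\ge1}\ \sum_{w(U)=1}U_{(i)}\hat a_U^{p^l}x^{p^{l-1}U}.
\]
We have $\psi_p\theta_i=p\theta_i\psi_p=0$ and $\theta_i\widetilde E/\widetilde E=\sum_{l\ge0}\sum_UU_{(i)}(\tilde a_Ux^U)^{p^l}$. Also $\tilde a_U^p=0$ in $\overline\cO$ when $w(U)<1$. Expanding $0=\psi_p\theta_i(\widetilde Eh)$, we obtain
\begin{equation}\label{commute}
\Psi\circ\nabla_i=\varphi_i\,\Psi .
\end{equation}

Let $F_i:=\sum_{w(U)=1}U_{(i)}a_Ux^U$. Consider the following condition on $f$.
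\begin{itemize}
\item[(a)] The monomials $x^b$ with $b\in\square$ span $\overline\FF_p[\MM]/(F_1,F_2)$.
\end{itemize}
It is an open condition, since it need only be checked in weights less than $3$. Under (a), the products $F^Ix^b$ with $I\in\ZZ_{\ge0}^2$ and $b\in\square$ span $\overline\FF_p[\MM]$. Counting in each weight shows that they form a basis. Modulo $\fm$, the highest weight part of $\nabla^Ix^b$ is $F^Ix^b$, and the lowest weight part of $\varphi^Ix^b$ is $(-F^\sigma)^Ix^b$. So, for $|I|+w(b)<k$, the elements $\nabla^Ix^b$ form a basis of the polynomials of weight $<k$ over $\overline\cO$, and the elements $\varphi^Ix^b$ form a basis of the power series modulo weight $\ge k$. The same holds with $\TT_k'$ in place of $\TT_k$.

Let $\Phi_{b',b}$ be the coefficient of $\varphi^0x^{b'}$ in $\Psi(x^b)$, for $b,b'\in\square$. Then $\Phi(\TT_1,\TT_1)\equiv\cA_1\pmod{\varpi^c}$. Our second open condition is
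\begin{itemize}
\item[(b)] The matrix $\Phi$ is invertible modulo $\fm$.
\end{itemize}
Conditions (a) and (b) involve only the coefficients on the outer edge, and do not depend on $\chi$. They hold when $a_{\bP_1},a_{\bP_2}$ are the only non-zero ones. Indeed, then $(F_1,F_2)$ and $(\varphi_1,\varphi_2)$ are generated by $x^{\bP_1},x^{\bP_2}$, and modulo $\fm$ the only non-zero entry in row $Q$ of $\Phi$ is
\begin{equation}\label{diagonal}
\Phi_{Q,\langle pQ\rangle}\equiv\frac{a_{\bP_1}^{i_1}a_{\bP_2}^{i_2}}{i_1!\,i_2!},\qquad i_l=i_l(Q):=\lfloor pQ_{(l)}\rfloor<p.
\end{equation}

\begin{lemma}\label{cokernel}
Assume \textup{(a)} and \textup{(b)}. Let $\mathcal B_k$ be one of $\cA(\TT_k,\TT_k)$, $\cA(\TT_k,\TT_k')$, $\cA(\TT_k',\TT_k')$. If $\operatorname{coker}\mathcal B_1$ is killed by $\varpi^\kappa$ with $\kappa<c$, then
\[
\operatorname{coker}\mathcal B_k\cong(\operatorname{coker}\mathcal B_1)^{\oplus k}
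\]
as $\cO$-modules. If $g=1$, this holds in all three cases with $\mathcal B_1$ replaced by $\cA_1$.
\end{lemma}

\begin{proof}
Write $\mathcal B_k$ over $\overline\cO$ in the bases $\nabla^Ix^b$ and $\varphi^Jx^{b'}$. By \eqref{commute}, the entry in row $(J,b')$ and column $(I,b)$ vanishes unless $J-I\in\ZZ_{\ge0}^2$, and equals $\Phi_{b',b}$ if $J=I$.

The diagonal blocks with $|I|\le k-2$ are copies of $\Phi$. They are invertible, so we may delete their rows and columns without changing the cokernel. A column with $|I|=k$ has $b=O$. It is zero if the row set is $\TT_k$. If the row set is $\TT_k'$, it is the unit vector in row $(I,O)$. So all rows and columns with $|I|=k$ may be deleted too. What remains is the direct sum of $k$ copies, one for each $|I|=k-1$, of a submatrix of $\Phi$ which does not depend on $k$. If $g=1$, then $\square$ has no point of weight $1$, and this submatrix is $\cA_1$.

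This proves the isomorphism modulo $\varpi^c$. Since $\kappa<c$, it lifts to $\cO$ by the theory of elementary divisors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{propagate}]
Let $\cU$ be the set of $f$ which satisfy (a) and (b), and at which the coefficient of $\varpi^\varepsilon$ in $\Theta$ is non-zero modulo $p$. In the case $\varepsilon=\varepsilon'=0$ we require the same for $\Theta'$. The set $\cU$ is open, dense and stable under $\sigma$. Put $\eta:=\eta_0+\varepsilon$ and $\kappa:=1+\varepsilon-\delta-1/D$.

Let $f\in\cU$. Since $\varepsilon-\delta<v(p)$, we have $v(\det\cC(\TT_1,\TT_1))=\varepsilon-\delta$ for every $\chi$. By \eqref{potential}, $v(\det\cA_1)=\eta$ and $\varpi^\kappa\cA_1^{-1}$ is integral.

We first prove (2), where $\kappa<2<c$. We claim that the elementary divisors of each of the three matrices $\mathcal B_k$ have valuations at most $\kappa$, with sum $k\eta$. For $g=1$ this is Lemma~\ref{cokernel}. If $\varepsilon=\varepsilon'=0$, the previous paragraph also applies to $\cA(\TT_1',\TT_1')$. In this case $t=0$, so $y\le0$ and $y(1)=0$. Hence \eqref{potential} shows that $\cA_1^{-1}\cA(\TT_1,\TT_1')$ is integral. This proves the claim for $k=1$, and Lemma~\ref{cokernel} gives it for all $k$.

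Let $S,S'\subset\MM$ have the same finite cardinality, and put $z:=\#(\TT_k\setminus S)+\#(S'\setminus\TT_k')$. By Laplace expansion, $\det\cA(S,S')$ is an $\cO$-linear combination of minors of $\cA(\TT_k,\TT_k')$ of size at least $x_k-z$. Therefore
\begin{equation}\label{minor}
v(\det\cA(S,S'))\ge k\eta-\kappa\big(\#(\TT_k\setminus S)+\#(S'\setminus\TT_k')\big).
\end{equation}
This determinant is a polynomial over $\cO$ in the $\hat a_U$. As $\cU$ is dense, all its coefficients satisfy the same bound. So \eqref{minor} holds for every $f$. Since weights lie in $\frac1D\ZZ$, an $\ell$-element set $S$ satisfies
\[
(p-1)w(S)\ge(p-1)w(\TT_k)+(p-1)k(\ell-x_k)+c\big(\#(\TT_k\setminus S)+\#(S\setminus\TT_k')\big).
\]
By Lemma~\ref{Hk}, each term of \eqref{trace} thus has valuation at least
\[
n\big(H_k+k\varepsilon+(p-1)k(\ell-x_k)\big)+(c-\kappa)\sum_{j}\big(\#(\TT_k\setminus S_j)+\#(S_j\setminus\TT_k')\big).
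\]
Hence $\NP(f,\chi)$ lies on or above the line through $\Sigma_k(\varepsilon)$, and strictly above it outside $[x_k,x_k']$. For $\ell=x_k$ (resp.\ $x_k'$), only the term with all $S_j=\TT_k$ (resp.\ $\TT_k'$) can reach the line. By the claim it does so when $f\in\cU$. This proves (2).

For (1), repeat the last paragraph with $\TT_k$ in place of $\TT_k'$ and with the slope $(p-1)(k-\frac1{2D})$. The constant $c$ becomes $c/2$, which exceeds $\kappa$ by hypothesis.
\end{proof}

\section{The parity obstruction}

In this section $g=1$. We write $\Delta^\circ$ for the set of interior lattice points of $\Delta$.

\begin{theorem}\label{parity}
If $\varepsilon=\delta$, then $\delta$ is even.
\end{theorem}

\begin{proof}
Conditions (a) and (b) hold for all $f$, and rescaling the variables multiplies $\Theta$ by a unit. So $\cU$ meets the affine space $a_{\bP_1}=a_{\bP_2}=1$. Choose $f$ in this intersection, defined over $\FF_q$ with $n$ large and \emph{odd}. Let $\chi$ have order $p$. We write $z\approx z'$ if $z/z'\equiv1\pmod\fm$. Thus $\varpi^{p-1}\approx-p$. In this proof, roots are reciprocal roots and slopes are $q$-adic.

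\smallskip\noindent\textbf{Step I.} Let $L_1,L_2$ be the $L$-functions on $\mathbb G_m$ of the restrictions of $f$ to the edges $O\bP_1$ and $O\bP_2$. They are polynomials divisible by $1-s$, and their degrees are the lattice lengths of these edges. Decomposing $Y:=\operatorname{Spec}\FF_q[\MM]$ into torus orbits gives
\[
L_f^*(\chi,s)^{-1}=L^\circ(s)\,\frac{L_1(s)L_2(s)}{1-s},
\]
where $L^\circ$ is the inverse of the $L$-function of $f$ on $Y$.

The surface $Y$ is the quotient of the plane with coordinates $\xi_i=x^{\bP_i/D}$ by a group of order prime to $p$. On this plane $f$ is a polynomial with leading form $\xi_1^D+\xi_2^D$. For a polynomial of degree prime to $p$ with smooth leading form, Deligne \cite[8.4, 8.5]{De} proved that the compactly supported cohomology is concentrated in the middle degree and pure. The cohomology on $Y$ is a direct summand of it. Hence $L^\circ$ is a polynomial whose roots have absolute value $q$. By Pick's formula its degree is $2h$, where $h:=\#\Delta^\circ$.

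Let $\iota$ be the automorphism $\zeta_p\mapsto\zeta_p^{-1}$ of $\QQ_p(\zeta_p)$. By purity, the roots of $\iota L^\circ$ are the numbers $q^2/z$, where $z$ runs over the roots of $L^\circ$. By \eqref{trace}, $C_f^*$ has only one unit root, and it belongs to $L_1L_2/(1-s)$. So the slopes of $L^\circ$ lie in $(0,2)$.

\smallskip\noindent\textbf{Step II.} We compute the product $\Pi^\circ$ of the roots of $L^\circ$. For a subset $X\subset\square$ stable under $Q\mapsto\langle pQ\rangle$, let $\operatorname{sgn}(X)$ be the sign of this permutation, and put
\[
\gamma(X):=\operatorname{sgn}(X)\prod_{Q\in X}\frac{\varpi^{i_1(Q)+i_2(Q)}}{i_1(Q)!\,i_2(Q)!}.
\]
By \eqref{diagonal}, $\gamma(X)\approx\varpi^{(p-1)w(X)}\det\Phi(X,X)$.

Let $\square_i:=\square\cap O\bP_i$. The matrix $\cA(\square_i,\square_i)$ is invertible by \eqref{diagonal}. So in the one-variable form of \eqref{trace} with $\ell=\#\square_i$, the term with all $S_j=\square_i$ dominates and gives a vertex. It follows that all slopes of $L_i$ are less than $1$, and that the product of its roots is $\approx\gamma(\square_i)^n$.

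Let $\Pi$ be the product of all roots of $L_f^*(\chi,s)^{-1}$, and let $\lambda$ be the product of those of slope less than $1$. By Theorem~\ref{propagate}(2), $C_f^*$ has exactly $x_k$ roots of slope less than $k$. Together with \eqref{CL}, the proof of that theorem gives
\[
\lambda\approx\prod_{j=0}^{n-1}\varpi^{(p-1)w(\TT_1)}\det\cA_1^{\sigma^j},\qquad
\Pi\cdot(q^{x_1}\lambda)^2\approx\prod_{j=0}^{n-1}\varpi^{(p-1)w(\TT_2)}\det\cA_2^{\sigma^j}.
\]
In the bases of Lemma~\ref{cokernel}, $\cA_2$ is congruent modulo $\varpi^c$ to a block triangular matrix with diagonal blocks $\Phi,\cA_1,\cA_1$. Modulo $\fm$ we have $\nabla_i=\theta_i+x^{\bP_i}$, and $\varphi_i=-x^{\bP_i}$ in weights less than $2$. So both changes of basis have determinant $\approx1$. Since $\varpi^\kappa\cA_2^{-1}$ is integral and $\kappa<c$, we conclude that $\det\cA_2\approx\det\Phi\cdot(\det\cA_1)^2$. Finally $w(\TT_2)=w(\square)+2w(\TT_1)+2x_1$. Therefore $\Pi\approx\gamma(\square)^n$, and
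\[
\Pi^\circ\approx\gamma(\square^\circ)^n,\qquad\square^\circ:=\square\setminus(\square_1\cup\square_2).
\]

The set $\square^\circ$ consists of the pairs $\{Q,\bP_1+\bP_2-Q\}$ with $Q\in\Delta^\circ$, and multiplication by $p$ permutes these pairs. So $\operatorname{sgn}(\square^\circ)=\prod_{Q\in\Delta^\circ}(-1)^{\lfloor w(\langle pQ\rangle)\rfloor}$. As $i!(p-1-i)!\equiv(-1)^{i+1}\pmod p$, the two factors belonging to a pair have product $\approx p^2(-1)^{i_1(Q)+i_2(Q)}$. Since $i_1(Q)+i_2(Q)+\lfloor w(\langle pQ\rangle)\rfloor=\lfloor pw(Q)\rfloor$, we obtain
\begin{equation}\label{rootnumber}
\Pi^\circ\approx(-1)^{nH^\circ}q^{2h},\qquad H^\circ:=\sum_{Q\in\Delta^\circ}\lfloor pw(Q)\rfloor.
\end{equation}

\smallskip\noindent\textbf{Step III.} We have $v(\lambda)=n(H_1+\delta)$. Removing the roots of $L_1L_2/(1-s)$, we see that $L^\circ$ has $h$ roots of slope less than $1$. Their product $\lambda^\circ$ lies in $\QQ_p(\zeta_p)$ and has valuation $n(H^\circ+\delta)$. By Step~I, the other $h$ roots have product $q^{2h}/\iota\lambda^\circ$. As $\iota\varpi\approx-\varpi$,
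\[
\Pi^\circ=q^{2h}\lambda^\circ/\iota\lambda^\circ\approx(-1)^{n(H^\circ+\delta)}q^{2h}.
\]
Comparing with \eqref{rootnumber}, we find that $n\delta$ is even. Since $n$ is odd, $\delta$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{primitive}(2)]
By Theorem~\ref{parity}, $v(\det\cC(\TT_1,\TT_1))\ge1$ for all $f$ and $\chi$. Put $\mu(P):=(p-1)w(P)+y(w(P))-y(pw(P))$. The terms of \eqref{trace} are $\prod_j\varpi^{\mu(S_j)}\det\cC^{\sigma^j}(S_{j+1},S_j)$, and $\mu(\TT_1)=H_1+\delta$.

Put $\mu_0:=p-1-c/2$. Then $\mu-\mu_0<1-c/2$ on $\TT_1$, and $\mu-\mu_0>c/2-1$ outside $\TT_1$. So, relative to $n(H_1+\delta+\mu_0(\ell-x_1))$, the valuation of a term gains at least $c/2-1$ for each $j$ with $S_j\ne\TT_1$, and at least $1$ for each $j$ with $S_j=S_{j+1}=\TT_1$. Hence every $\NP(f,\chi)$ has height at least $H_1+\delta+\min(1,(c-2)/4)$ at $x_1$.
\end{proof}

\begin{example}\label{hand}
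Take $D=5$ and $p=17$ in Example~\ref{counter}, so that $H_1+\delta=20$. Let $z:=x^{(1,1)}$ and $f=x^{\bP_1}+x^{\bP_2}+az^2+bz$. Note that $x^{\bP_1}x^{\bP_2}=z^5$. Writing $e_i$ for $e_{(i,i)}$, the determinant on $\TT_1$ is $e_{16}e_{32}-e_{15}e_{33}$. The leading terms of $e_{15},e_{16},e_{32},e_{33}$ are
\[
\frac{\varpi^6}{3!^2},\qquad\varpi^7\Big(\frac b{3!^2}+\frac{a^3}{2!^2\,3!}\Big),\qquad\frac{\varpi^{13}a}{6!^2},\qquad\varpi^{14}\Big(\frac{ab}{6!^2}+\frac{a^4}{5!^2\,4!}\Big).
\]
The coefficient of $\varpi^{20}$ in the determinant vanishes identically.
\end{example}

\section{A hypergeometric determinant}

This section does not involve $p$, and its notation is independent of the preceding ones. Let $u,v$ be positive integers with $u+v=D-1$. Put $\alpha:=u/D$ and $\beta:=v/D$. An integer $j$ is \emph{interior} if neither $j\alpha$ nor $j\beta$ is an integer. Put $m_j:=\lceil j\alpha\rceil$, $n_j:=\lceil j\beta\rceil$, and
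\[
A:=\{j\text{ interior}\mid 0<j<D,\ m_j+n_j=j\}.
\]
For $0<j<D$ we have $m_j+n_j\ge j$. For interior $j$ we have $m_j+n_j+m_{D-j}+n_{D-j}=D+1$. So $A$ contains exactly one member of each pair $\{j,D-j\}$ of interior integers in $(0,D)$. Let $R$ be any set obtained by choosing one member of each such pair, and put
\[
\delta:=\max_{0\le i<D}\big(\#(A\cap[1,i])-\#(R\cap[1,i])\big).
\]
For $j\in A+D\ZZ$ define
\[
M_j(s):=\frac{\Gamma(m_j-\alpha s)\,\Gamma(n_j-\beta s)}{\Gamma(1+j-s)}.
\]
Then $M_{j+D}(s+D)=M_j(s)$. At an interior integer $s$ the value $M_j(s)$ is finite, and it vanishes exactly when $s>j$. In particular the $M_j$ are linearly independent. Consider the square matrix over $\RR[[t]]$
\[
\mathcal H(t):=\Big(\sum_{k\ge0}M_j(r-kD)\,t^k\Big)_{r\in R,\ j\in A}.
\]

\begin{theorem}\label{hyper}
The elementary divisors of $\mathcal H(t)$ are among $1,t,t^2$, and $\det\mathcal H(t)$ vanishes to order at most $2\lceil\delta/2\rceil$.
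\end{theorem}

We prove the theorem after three lemmas.

\subsection{Quadratic relations}
Put $W(s):=\sin(\pi\alpha s)\sin(\pi\beta s)/\sin(\pi s)$, and let $\rho(s)$ be its residue at the integer $s$. This residue is zero unless $s$ is interior. Below, sums over $s$ run over interior integers, and $\omega,\omega'$ denote finite real linear combinations of the $M_j$. The first lemma is a duality relation of the kind studied in \cite{BJ}. We prove it by summing residues, as in \cite{FKY}.

\begin{lemma}\label{duality}
For every integer $k$, we have $\sum_s\rho(s)\,\omega(s)\,\omega'(kD-s)=0$.
\end{lemma}

\begin{proof}
We may take $\omega=M_j$ and $\omega'=M_{j'}$. Put $l:=j+j'-kD$. If $l<0$, all terms vanish. Let $l\ge0$. Then $m_j+m_{j'}-ku>l\alpha\ge0$, and likewise $n_j+n_{j'}-kv>0$. By the reflection formula,
\begin{equation}\label{rational}
M_j(s)M_{j'}(kD-s)W(s)=\frac{B(s)}{(s-j)(s-j+1)\cdots(s-j+l)},
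\end{equation}
where $B$ is a polynomial of degree $(m_j+m_{j'}-ku-1)+(n_j+n_{j'}-kv-1)$. Now $m_j+n_j=j-\lfloor j/D\rfloor$ and $\lfloor j/D\rfloor+\lfloor j'/D\rfloor\ge k-1$. So $\deg B\le l-1$, and \eqref{rational} is $O(s^{-2})$ at infinity. The two factors $M$ are holomorphic on $[j-l,j]$. Hence the sum in the lemma is the sum of all residues of \eqref{rational}, which is zero.
\end{proof}

\begin{lemma}\label{definite}
Let $k$ be odd. Suppose that $\omega(s)\omega(kD-s)=0$ for all interior $s>kD/2$. Then $\omega$ involves no $M_j$ with $j>kD/2$.
\end{lemma}

\begin{proof}
The number $kD/2$ is not an interior integer. Write $\omega=\omega_++\omega_-$, according as $j>kD/2$ or $j<kD/2$. Put $[\omega,\omega']:=\sum_{s>kD/2}\rho(s)\omega(s)\omega'(kD-s)$. Since $\omega_-$ vanishes at interior $s>kD/2$, we have $[\omega_-,\omega]=0$. For the same reason $[\omega_+,\omega_-]$ equals the full sum of Lemma~\ref{duality}, so it is zero. Thus $[\omega_+,\omega_+]=[\omega,\omega]=0$.

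By \eqref{rational}, the function $\omega_+(s)\omega_+(kD-s)W(s)$ is rational, is $O(s^{-2})$, and has no pole on $\operatorname{Re}s=kD/2$. The residue theorem gives
\[
\int_{-\infty}^\infty\big|\omega_+(kD/2+iy)\big|^2\,W(kD/2+iy)\,dy=0.
\]
On this line each of the three sines in $W$ is a constant times $\cosh$ or $\sinh$ of a positive multiple of $y$. We get $\sinh$ exactly for the even members of $u,v,D$. There are zero or two of these, since $u+v+D$ is odd. So $W(kD/2+iy)$ is a non-zero constant times a function which is positive for $y\neq0$. Hence $\omega_+=0$.
\end{proof}

\subsection{The kernel at $t=0$}
Identify $\lambda\in\RR^A$ with $\omega=\sum_{j\in A}\lambda_jM_j$. Then $K:=\ker\mathcal H(0)$ consists of those $\omega$ which vanish on $R$. Put
\[
\Omega(\omega,\omega'):=\sum_{s>0}\rho(s)\,\omega(s)\,\omega'(-s).
\]
We build $K$ by steps which preserve total non-negativity. The procedure is modelled on the planar networks of Postnikov \cite{Po}, with sources $A$ and sinks $R$, but we use only the Cauchy--Binet formula.

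\begin{lemma}\label{kernel}
We have $\dim K=\delta$. The form $\Omega$ is skew-symmetric on $K$ and has rank $2\lfloor\delta/2\rfloor$.
\end{lemma}

\begin{proof}
\textbf{Step I.} List the numbers $i/\alpha$ and $i/\beta$, for $i\ge0$, with multiplicity as $0=z_1=z_2<z_3\le\cdots$. None of them is an interior integer. For $0<k<D$, exactly $m_k+n_k\ge k$ of them are less than $k$, and $\lfloor k\alpha\rfloor+\lfloor k\beta\rfloor+2<k+2$ of them are at most $k$. Hence, for $3\le j<D$,
\begin{equation}\label{interlace}
j-2<z_j<j,\qquad\text{and}\qquad j-1<z_j\ \text{ if }j-1\in A.
\end{equation}
Put $\psi_k(s):=(z_k-s)/(k-s)$. For $j\in A$ the numbers less than $j$ in our list are exactly $z_1,\dots,z_j$. So
\[
M_j(s)=\alpha^{m_j}\beta^{n_j}\,\frac{\Gamma(-\alpha s)\Gamma(-\beta s)}{\Gamma(1-s)}\,\psi_1(s)\cdots\psi_j(s).
\]
Given $\omega=\sum\lambda_iM_i$, put $G_j:=\sum_{i\in A,\ i\ge j}\lambda_i\alpha^{m_i}\beta^{n_i}\psi_{j+1}\cdots\psi_i$. For $r\in R$, the simple zero of $1/\Gamma(1-s)$ at $r$ cancels the pole of $\psi_r$. Therefore $\omega(r)=0$ if and only if $G_r(r)=0$. Since $1\notin A$, the function $G_2$ determines $\omega$. Let $\cG_j$ be the space of the functions $G_j$, for those $\lambda$ which satisfy $G_r(r)=0$ for all $r\in R$ with $r\ge j$.

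\smallskip\noindent\textbf{Step II.} For integers $r\le j$, consider the linearly independent functions
\[
b_k^{r,j}(s):=\prod_{i=0}^{k-1}\frac{r-i-s}{j+1+i-s}\qquad(k\ge0).
\]
Here $b_0^{r,j}=1$, and the others vanish at $r$. Clearing denominators, one checks that
\begin{align}
b_k^{r,j}&=\frac{k\,b_{k-1}^{r-1,j}+(j-r+k)\,b_k^{r-1,j}}{j-r+2k}&&(k\ge1),\label{row}\\
\psi_jb_k^{r,j}&=\frac{(z_j-r+k)\,b_k^{r,j-1}+(j-z_j+k)\,b_{k+1}^{r,j-1}}{j-r+2k}&&(k\geq 0,\ r<j).\label{column}
\end{align}

Let $\cG$ be a $\nu$-dimensional subspace of the span of the $b_k^{r,j}$. We call it \emph{$(r,j)$-non-negative} if the coefficient matrix of some basis has all its $\nu\times\nu$ minors $\ge0$. The \emph{initial} minor is the one in columns $0,\dots,\nu-1$, and the \emph{shifted} minor is the one in columns $1,\dots,\nu$. We call $\cG$ \emph{$(r,j)$-positive} if it is $(r,j)$-non-negative and its initial minor is non-zero. The zero space counts as positive. We have three rules.
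\begin{itemize}
\item[(i)] If $\cG\ne0$ is $(r,j)$-positive, then $\{G\in\cG\mid G(r)=0\}$ has dimension $\nu-1$, is $(r,j)$-non-negative, and has non-zero shifted minor.
\item[(ii)] If $\cG$ is $(r,j)$-non-negative and its initial or shifted minor is non-zero, then it is $(r-1,j)$-positive.
\item[(iii)] If $\cG$ is $(r,j)$-positive and $r<z_j<j$, then $\psi_j\cG$ and $\RR+\psi_j\cG$ are $(r,j-1)$-positive, of dimensions $\nu$ and $\nu+1$.
\end{itemize}
For (i), the minors of the subspace which avoid column $0$ are, up to a common factor, the minors of $\cG$ which contain column $0$. Its other minors vanish. For (ii) and (iii), the matrices of \eqref{row} and \eqref{column} are bidiagonal, with positive entries on both diagonals. All their minors are therefore non-negative. The Cauchy--Binet formula gives (ii). It also shows that $\psi_j\cG$ is non-negative and that both its initial and its shifted minor are non-zero. The non-zero minors of $\RR+\psi_j\cG$ contain column $0$, and they are the minors of $\psi_j\cG$ which avoid column $0$. This gives (iii).

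\smallskip\noindent\textbf{Step III.} We show by descending induction that $\cG_j$ is $(j-1,j)$-positive for $2\le j\le D$. We start from $\cG_D=0$, for which no condition on $z_D$ is needed. Let $j\ge3$.

Suppose that $j-1\in A$. By \eqref{interlace} and (iii), $\RR+\psi_j\cG_j$ is $(j-1,j-1)$-positive. If $j-1\in R$, we impose vanishing at $j-1$ by (i). The result is $\cG_{j-1}$, and it is $(j-2,j-1)$-positive by (ii).

Suppose that $j-1\notin A$, so that $G_{j-1}=\psi_jG_j$. If $j-1\in R$, then $\psi_j(j-1)\ne0$, and the new condition is $G_j(j-1)=0$. We impose it by (i), unless $\cG_j=0$. By (ii) the resulting space is $(j-2,j)$-positive. Multiplying by $\psi_j$ gives $\cG_{j-1}$, which is $(j-2,j-1)$-positive by \eqref{interlace} and (iii).

Finally we impose $G_2(1)=0$ if $1\in R$, and apply (ii) twice. This identifies $K$ with a $(-1,2)$-positive space $\cG$. As $i$ runs from $D-1$ down to $1$, the dimension changes by $\nu\mapsto\max(0,\nu+\mathbf 1_A(i)-\mathbf 1_R(i))$. Its final value is $\delta$.

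\smallskip\noindent\textbf{Step IV.} By the reflection formula,
\[
\omega(s)\,\omega'(-s)\,W(s)=\frac\pi{\alpha\beta}\cdot\frac{s\,G_2(s)\,G_2'(-s)}{(s^2-1)(s^2-4)},
\]
where $G_2'$ corresponds to $\omega'$. Up to a constant, $\Omega$ is thus the restriction to $\cG$ of the form whose value $\Omega_{kl}$ on $(b_k^{-1,2},b_l^{-1,2})$ is the sum of the residues, at the positive poles, of
\[
\frac{s\,\prod_{i=1}^k(s+i)\prod_{i=1}^l(s-i)}{\prod_{i=1}^{k+2}(s-i)\prod_{i=1}^{l+2}(s+i)}.
\]
The sum of all residues is zero, so the substitution $s\mapsto-s$ gives $\Omega_{kl}=-\Omega_{lk}$. For $l\ge k+2$ there is no positive pole. For $l=k+1$ the only one is $k+2$, and its residue is positive. So $(\Omega_{kl})$ is tridiagonal with positive superdiagonal. For $I=\{i_1<\dots<i_{2l}\}$, it follows that $\operatorname{Pf}(\Omega_I)=\Omega_{i_1i_2}\Omega_{i_3i_4}\cdots\ge0$, with strict inequality when $I$ is an interval.

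Let $X$ be the coefficient matrix of $\cG$ if $\delta$ is even, and that of the hyperplane in (i) if $\delta$ is odd. Its maximal minors $\det X_I$ are non-negative, and one with $I$ an interval is positive. The minor summation formula \cite{IW} gives
\[
\operatorname{Pf}(X\Omega X^{\mathsf T})=\sum_I\det X_I\cdot\operatorname{Pf}(\Omega_I)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyper}]
To $\lambda(t)=\sum_l\lambda^{(l)}t^l\in\RR[t]^A$ attach $\omega:=\sum_{l,j}\lambda_j^{(l)}M_{j-lD}$. The coefficient of $t^k$ in row $r$ of $\mathcal H\lambda$ is $\omega(r-kD)$. Also $\omega$ vanishes at all interior $s>D$.

Suppose that $\mathcal H\lambda\equiv0\pmod{t^3}$. Then $\omega$ vanishes on $(R+D\ZZ)\cap(-2D,D)$. For interior $s\in(-D/2,D)$, one of $s$ and $-D-s$ lies in this set. Lemma~\ref{definite} with $k=-1$ gives $\lambda(0)=0$. So no elementary divisor is divisible by $t^3$.

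Suppose that $\mathcal H\lambda\equiv0\pmod{t^2}$, and let $\omega'\in K$. Apply Lemma~\ref{duality} with $k=0$. For $s<-D$ we have $\omega'(-s)=0$. For $-D<s<0$, either $-s\in R$ and $\omega'(-s)=0$, or $s\in R-D$ and $\omega(s)=0$. The terms with $s>0$ add up to $\Omega(\lambda(0),\omega')$. So $\lambda(0)$ lies in the radical of $\Omega$ on $K$.

By Lemma~\ref{kernel}, exactly $\delta$ elementary divisors are divisible by $t$, and at most $\delta-2\lfloor\delta/2\rfloor$ are divisible by $t^2$. This proves the theorem.
\end{proof}

\section{The case when $p$ is large}

We return to the notation of Sections~1--4.

\begin{proposition}\label{trinomial}
Let $g=1$ and $p>D^{8D^2}$. Modulo $p$, the determinant $\det(e_{pQ-P})_{Q,P\in\Delta^\circ}$ has $\varpi$-adic order at most $\sum_{Q\in\Delta^\circ}\lfloor pw(Q)\rfloor+\delta^+$.
\end{proposition}

\begin{proof}
The weight identifies $\square$ with $\frac1D\ZZ/\ZZ$. Let $Z=\alpha\bP_1+\beta\bP_2\in\square$ correspond to $-1/D$. Since $\alpha=u/D$ and $\beta=v/D$ with $u,v\le D-1$, we have $u+v=D-1$. If $uv=0$, then $\Delta^\circ$ is empty. Otherwise $D\ge3$ and we are in the situation of Section~5. The points of $\Delta^\circ$ are $m_j\bP_1+n_j\bP_2-jZ$, of weight $j/D$, for $j\in A$. Take $R:=pA\bmod D$. Multiplication by $p$ permutes $\TT_1\setminus\Delta^\circ$, so the two definitions of $\delta$ agree.

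It suffices to prove the bound for $f=x^{\bP_1}+x^{\bP_2}+x^Z$. Let $Q\in\Delta^\circ$ and $r:=D\{pw(Q)\}\in R$. Then $pQ=I_1\bP_1+I_2\bP_2-rZ$ with integers $I_1=pQ_{(1)}+r\alpha$ and $I_2=pQ_{(2)}+r\beta$. As $p>3D^2$, they lie in $(3D,p)$. For $P\in\Delta^\circ$ of weight $j/D$, the expressions of $pQ-P$ in terms of the three exponents of $f$ are
\[
pQ-P=(I_1-m_j-ku)\bP_1+(I_2-n_j-kv)\bP_2+(j-r+kD)Z\qquad(k\ge0).
\]
The three coefficients add up to $\lfloor pw(Q)\rfloor+k$. For $k\le2$ they are less than $p$, and the first two are non-negative. Write $(z)_i:=z(z+1)\cdots(z+i-1)$. Since $I_1\equiv r\alpha\pmod p$, we have $I_1!/(I_1-i)!\equiv(-1)^i(-r\alpha)_i$, and similarly for $I_2$. Put $t:=(-1)^{D-1}\varpi$. Then
\begin{equation}\label{reduction}
\frac{(-1)^jI_1!\,I_2!}{\varpi^{\lfloor pw(Q)\rfloor}}\,e_{pQ-P}\equiv\sum_{k=0}^2\frac{(-r\alpha)_{m_j+ku}\,(-r\beta)_{n_j+kv}}{(j-r+kD)!}\,t^k\pmod{(p,t^3)},
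\end{equation}
where $1/i!=0$ for $i<0$.

The right side is the $(r,j)$ entry of $\mathcal H(t)$, divided by $\Gamma(-r\alpha)\Gamma(-r\beta)$ and truncated modulo $t^3$. Call this matrix $\mathcal H^\flat$. By Theorem~\ref{hyper}, the truncation does not change the elementary divisors, and $\det\mathcal H^\flat$ has order at most $\delta^+$.

The entries of $D^{3D}(3D)!\,\mathcal H^\flat$ have integer coefficients of absolute value at most $(3D^2)^{3D}(3D)!\le D^{15D}$. The matrix has size $h<D/2$. So the coefficients of its determinant are at most $(3h)^hD^{15Dh}\le D^{8D^2}<p$ in absolute value. Hence $\det\mathcal H^\flat$ has order at most $\delta^+\le\delta+1$ modulo $p$ as well.

The $(r,j)$ entry of $\mathcal H^\flat(0)$ vanishes for $r>j$. So $\mathcal H^\flat(0)$ has corank at least $\delta$ over $\FF_p$. It follows that no elementary divisor of $\mathcal H^\flat$ over $\FF_p[[t]]$ is divisible by $t^3$. Therefore the matrix on the left of \eqref{reduction} has the same elementary divisors.
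\end{proof}

The next proof is the star decomposition of Wan \cite{W1,W2}, applied to a principal minor by means of a convex function as in \cite{R3}.

\begin{proposition}\label{star}
For any $\Delta$ and $p>D^{8D^2}$, both $\varepsilon$ and $\varepsilon'$ are at most $\sum_i\delta^+(\Delta_i)$.
\end{proposition}

\begin{proof}
The cones over the sectors, with their faces, form a fan. Let $\tau_Q$ be its smallest cone containing $Q$. For each ray separating two sectors choose a non-zero linear form vanishing on it, and let $\nu$ be the sum of the absolute values of these forms. Give $a_U$ the degree $\nu(U)$.

A monomial $\prod a_U^{i_U}$ of $e_{pQ-P}$ satisfies $pQ=P+\sum i_UU$. Its degree is therefore at least $p\nu(Q)-\nu(P)$. Equality holds exactly when $P$ and all $U$ with $i_U>0$ lie in $\tau_Q$. For $\TT=\TT_1$ or $\TT_1'$, the part of degree $(p-1)\sum_{P\in\TT}\nu(P)$ of $\det(e_{pQ-P})_{Q,P\in\TT}$ is thus the determinant of a block triangular matrix. There is one diagonal block for each cone. It is indexed by the points of $\TT$ in the relative interior of the cone, and it is formed from the restriction of $f$ to the cone. It remains to bound the order of each block modulo $p$.

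The block of $O$ is $1$. On a ray, specialize $f$ to its term of weight $1$. The block becomes a monomial matrix. Its entry in row $Q$ has order $\lfloor pw(Q)\rfloor$ if $w(Q)<1$, and order $p-1$ if $w(Q)=1$. The two-dimensional cones are covered by Proposition~\ref{trinomial}. Adding these orders gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{primitive}(1)]
Proposition~\ref{star} gives $\delta\le\varepsilon\le\delta^+$. By Theorem~\ref{parity}, $\varepsilon=\delta^+$. Now apply Theorem~\ref{propagate}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The upper bound for $\varepsilon$ is Proposition~\ref{star}. Each sector has at most $(D-1)/2$ interior points, so $\delta^+(\Delta_i)\le D-1$. Hence $2(1+\varepsilon-\delta)\le2V\le c$, and Theorem~\ref{propagate}(1) applies. If all sectors have defect $0$, then $\delta=\varepsilon=\varepsilon'=0$, and Theorem~\ref{propagate}(2) applies.

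For $p\equiv1\pmod D$ the defects are clearly $0$. Let $p\equiv-1\pmod D$, and fix a sector with interior points. Then $R$ is the set of $r\in(0,D)$ such that the sector has no lattice point of weight $r/D$. We must show that $\#(A\cap[1,i])\le\#(R\cap[1,i])$. This is clear if $R\subset[1,i]$. Otherwise let $r$ be the least element of $R$ greater than $i$. The lattice points of a cone are closed under addition, so $j\mapsto r-j$ maps $A\cap[1,i]$ injectively into $R\cap[1,r)=R\cap[1,i]$.
\end{proof}

\section{The case when $\Delta$ is an isosceles right triangle}

Let $\bP_1=(d,0)$ and $\bP_2=(0,d)$, so that $D=g=d$. We write a lattice point $(i,j)$ of $\Delta$ as the triple $(i,j,d-i-j)$. The symmetric group $\mathfrak S_3$ then acts on the set $\Delta^\circ$ of interior points. Let $\mathcal E\subset\Delta^\circ$ consist of the permutations of the triples $(d-2z,z,z)$ with $1\le z\le d/3$. We specialize to
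\[
f=x^{\bP_1}+x^{\bP_2}+\sum_{U\in\mathcal E}a_Ux^U.
\]
The reduction to the determinant in the next lemma is essentially Ren's reduction to special bijections \cite[\S4]{R1}. The search for an extremal monomial goes back to Zhu \cite{Z1}. The symmetry under $\mathfrak S_3$ is what removes the condition on $p_0$.

\begin{lemma}\label{shell}
Let $S\subset\Delta^\circ$ be stable under $\mathfrak S_3$. For $P,P'\in S$, put $U:=(d,d,d)-P-P'$, and let $N_{P',P}:=a_U$ if $U\in\mathcal E$ and $N_{P',P}:=0$ otherwise. Then $\det N\ne0$ in $\FF_p[\underline a]$.
\end{lemma}

\begin{proof}
We use induction on $\#S$, the empty set being trivial. Let $z$ be the least coordinate occurring in $S$. If $z=d/3$, then $N=(a_{(z,z,z)})$. Otherwise let $S_z$ be the set of points of $S$ with some coordinate equal to $z$. Set the three variables attached to the permutations of $(d-2z,z,z)$ equal to one variable $a$.

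We have $N_{P',P}=a$ exactly when $P+P'$ is a permutation of $(2z,d-z,d-z)$. Since all coordinates are at least $z$, this means that $P'$ is obtained from $P$ by fixing a coordinate equal to $z$ and exchanging the other two. So the coefficient of $a^{\#S_z}$ in $\det N$ is the determinant for $S\setminus S_z$, multiplied by the determinant of the adjacency matrix of this relation on $S_z$.

On the points with exactly one coordinate equal to $z$, the relation is an involution. The points with two such coordinates, if there are any, form a triangle. So the adjacency determinant is $\pm1$ or $\pm2$, which is non-zero modulo $p$. The set $S\setminus S_z$ is stable under $\mathfrak S_3$, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{isosceles}]
By Theorem~\ref{propagate}(2), it suffices to show that $\varepsilon=\varepsilon'=0$. Let $\TT=\TT_1$ or $\TT_1'$. The matrix $(e_{pQ-P})_{Q,P\in\TT}$ is block triangular along the faces of the quadrant. The blocks of $O$ and of the two axes have the required orders, as in Proposition~\ref{star}. Consider the remaining block, and grade its entries by total degree in the $a_U$, $U\in\mathcal E$. Let $i_1(Q),i_2(Q)$ be as in \eqref{diagonal}, and put
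\[
S:=\Delta^\circ\setminus\{\langle pQ\rangle\mid Q\in\Delta^\circ\}.
\]
A triple $P\in\Delta^\circ$ lies in $S$ exactly when the residues modulo $d$ of the three coordinates of $p^{-1}P$ add up to $2d$. So $S$ is stable under $\mathfrak S_3$.

Suppose that $\langle pQ\rangle\in\TT$. Then row $Q$ has exactly one term of degree $0$. It lies in column $\langle pQ\rangle$ and equals $\varpi^{i_1+i_2}/(i_1!\,i_2!)$. Here $i_1+i_2=\lfloor pw(Q)\rfloor$ if $w(Q)<1$, and $i_1+i_2=p-1$ if $w(Q)=1$. These terms occupy each column outside $S$ exactly once.

The other rows have no term of degree $0$. For them $\langle pQ\rangle=(d,d)-P'$, and $Q\mapsto P'$ is a bijection from these rows onto $S$. A term of degree $1$ in $a_U$ in column $P\in S$ requires $U+P+P'\equiv0\pmod d$. The three coordinates of $U+P+P'$ are positive with sum $3d$, so $U+P+P'=(d,d,d)$. Hence the part of degree $1$ of this entry is
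\[
\frac{\varpi^{i_1+i_2+1}}{i_1!\,i_2!}\,N_{P',P},\qquad i_1+i_2+1=\lfloor pw(Q)\rfloor.
\]
Therefore the parts of degree $\#S$ of $\Theta$ and $\Theta'$ are $p$-adic units times $\det N$. By Lemma~\ref{shell}, $\varepsilon=\varepsilon'=0$, and hence also $\delta=0$.
\end{proof}

\end{document}
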